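\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Symmetric cycles and the Artin-Tate pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

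\begin{abstract}
We give a short proof of Feng's theorem that the Artin-Tate pairing is alternating, for every smooth projective variety of even dimension over a finite field and every prime other than the characteristic. The proof uses no Steenrod operations, no Wu formula and no \'etale homotopy theory. We view the pairing of a class with itself as an invariant of the diagonal in $X\times X$, extend this invariant to all cycles preserved by the exchange of factors, and show by induction on dimension that it vanishes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fix a finite field $k=\F_q$ of characteristic $p$ and a prime $\ell\neq p$. For an abelian group $G$, write $G_{\nd}$ for $G$ modulo its maximal divisible subgroup. The Brauer group of a smooth projective geometrically connected surface $X/k$ carries a non-degenerate skew-symmetric form
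\[
\langle\cdot,\cdot\rangle_{\AT}\colon \Br(X)_{\nd}[\ell^\infty]\times\Br(X)_{\nd}[\ell^\infty]\to\Q_\ell/\Z_\ell,
\]
constructed by Artin and Tate. In \cite{Tate66} Tate conjectured that it is \emph{alternating}, meaning that $\langle\xi,\xi\rangle_{\AT}=0$ for all $\xi$. This would explain why the order of the group should be a square. Skew-symmetry gives only $2\langle\xi,\xi\rangle_{\AT}=0$, and the remaining factor of $2$ is a real issue: the corresponding statement for the Cassels-Tate pairing of a Jacobian is false \cite{PS99}.

Feng \cite{Feng20} proved the conjecture by carrying the theory of Steenrod squares and characteristic classes over from manifolds to varieties over $\F_q$. Our purpose is to give a proof that needs only cycle classes and trace maps.

\subsection{Results}

For $X$ of dimension $2d$, Jahn \cite{Jahn15} extended the pairing to the higher Brauer group $\Br^d(X)$, which is $\Br(X)$ when $d=1$. We reprove the following statement, which comprises Theorems 1.2 and 1.3 of \cite{Feng20}.

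\begin{thm}[Feng]\label{thm: main}
Let $X$ be a smooth, projective, geometrically connected variety of dimension $2d$ over $k$, and let $\ell\neq p$. Then the Artin-Tate pairing on $\Br^d(X)_{\nd}[\ell^\infty]$ is alternating.
\end{thm}

\subsection{Overview of the proof}

Let $\sigma$ be the involution of $X\times X$ that exchanges the factors, and let $\Delta$ be the diagonal. Call a cycle on $X\times X$ \emph{symmetric} if $\sigma$ fixes it.

\subsubsection*{Step 1: Passage to finite coefficients}
In \S\ref{sec: pairing} we reduce to showing that $x\smile\beta x$ has integral zero, where $m$ is a power of $2$, $x\in H^{2d}(X;\Z/m(d))$, and $\beta$ is the Bockstein. This is the integral over $\Delta$ of the external product $x\boxtimes\beta x$.

\subsubsection*{Step 2: An induction on symmetric cycles}
In \S\ref{sec: cycles} we show that an additive function $I$ on symmetric cycles is zero if it satisfies
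\[
I(\Gamma+\sigma\Gamma)=0,\qquad I(W)=I(\dv f),\qquad I(Z\times Z)=0.
\]
Here $\Gamma$ is any cycle, $f$ is a nonzero rational function with $\sigma^*f=-f$ on a $\sigma$-stable subvariety $W$, and $Z$ is a subvariety of $X$. The reason is that the diagonal of $Z\times Z$ is generically cut out by such functions.

\subsubsection*{Step 3: An equivariant class}
In \S\ref{sec: class} we lift $x\boxtimes\beta x$ to a $\sigma$-equivariant class $Q$ with coefficients twisted by the sign character. If $a$ is a cochain lifting $x$, then $Q$ is represented by $a\boxtimes\partial a-\partial a\boxtimes a$.

\subsubsection*{Step 4: Integration}
In \S\ref{sec: invariant} we integrate $Q$ over symmetric cycles and obtain a function $I$ with values in $\Z/2$. The first two relations are formal. The third holds for degree reasons if $\dim Z>d$, and because $x|_Z$ lifts to an integral class if $\dim Z\le d$. Hence $I(\Delta)=0$, which gives the theorem.

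\subsection{Comparison with earlier arguments}

Steenrod squares were brought to this problem by Zarhin \cite{Zar} and Urabe \cite{Urabe96}. Feng's proof expresses $\langle\xi,\xi\rangle_{\AT}$ through $\mathrm{Sq}^{2d}$, constructs \'etale Stiefel-Whitney classes, and proves a Wu formula over $\F_q$ using relative \'etale homotopy theory. It then lifts the Wu class to integral cohomology by means of the Adem relations and a comparison with Chern classes. The Wu formula can now be reached more quickly from Benoist's relative Wu theorem \cite[Theorem 2.5]{Ben}; see Carmeli-Shusterman-Zehavi \cite{CSZ}, who work over arithmetic bases as well. This shortens one step and leaves the others in place. Carmeli-Feng \cite{CF} follow a similar plan, with syntomic Steenrod operations, for Milne's pairing at $\ell=p=2$. That pairing lies outside Theorem \ref{thm: main} and we do not consider it.

We use none of these results. Step 1 is the elementary reduction of \cite[\S 2]{Feng20}, which we reprove. The whole theory of characteristic classes is replaced by Proposition \ref{prop: cycles}, whose proof involves only divisors of rational functions. We never identify an obstruction class, so we do not even need Poincar\'e duality to be perfect.

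Several ingredients have older sources. Treating an external square as an equivariant class is Steenrod's idea \cite{SE62}. Our cocycle is an external counterpart of the calculation of Bocksteins of squares in \cite{Br61} and \cite[\S 4]{Feng20}; staying on $X\times X$ is what makes cup-$1$ products unnecessary. The algebraic model of the Borel construction is that of Totaro \cite{To99} and Edidin-Graham \cite{EG98}. The equivariant cycles $Z\times Z$ underlie Brosnan's Steenrod operations on Chow groups \cite{Bro03}, and the exchange involution plays a similar role in Rost's degree formula, as treated by Haution \cite{Hau}. Proposition \ref{prop: cycles} can be regarded as an elementary substitute for the invertibility of Brosnan's total operation.

\section{The pairing}\label{sec: pairing}

\subsection{Conventions}\label{subsec: conventions}

Throughout, $X$ is as in Theorem \ref{thm: main}. Products are over $k$, cohomology is \'etale, and subvarieties are closed and integral. We use the following standard facts, in which $F$ denotes an $\ell$-primary torsion sheaf.

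\subsubsection*{Cycle classes} (\cite[Cycle, \S\S 1--2]{SGA4h}, \cite[\S 3]{Jan88}.) A cycle $C$ of codimension $c$ on a smooth quasi-projective $k$-scheme $V$ has compatible classes $\cl(C)\in H^{2c}(V;\Z/\ell^n(c))$. They give a map $u\mapsto u\smile\cl(C)$ from $H^j(V;F)$ to $H^{j+2c}(V;F(c))$. Cycle classes respect rational equivalence, intersection products, flat pullback and finite \'etale pushforward. They come from cohomology with supports, so $u\smile\cl(C)=0$ if $u$ restricts to zero on the support of $C$.

\subsubsection*{Traces} (\cite[XVIII, \S 2]{SGA4}, \cite[Cycle, \S 2.3]{SGA4h}.) A smooth projective morphism $g\colon V\to V'$ of relative dimension $e$ induces maps
\[
g_*\colon H^j(V;g^*F(e))\to H^{j-2e}(V';F).
\]
They are compatible with composition and base change, and satisfy the projection formula. If $V'=\Spec k$ and $D\subset V$ is a smooth subvariety, then $g_*(u\smile\cl(D))=(g|_D)_*(u|_D)$.

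\subsubsection*{Cochains} (\cite[XVII, \S 4.2]{SGA4}.) On a $k$-scheme $V$ of finite type, let $F\to\cG^\bullet(F)$ be the Godement resolution formed with the points $V(\overline k)$. Its global sections compute $H^*(V;F)$, it is functorial in $V$, and both $\cG^i(F)$ and $\Gamma(V,\cG^i(F))$ are exact functors of $F$. In particular they commute with reduction modulo an integer, and $\cG^i(F)$ is flat over $\Z/\ell^n$ if $F$ is.

A global cocycle in any resolution of $F$, acyclic or not, defines a class in $H^*(V;F)$. This is compatible with pullback and with maps of resolutions. For resolutions with flat terms, the tensor product of cocycles represents the cup product.

\subsection{The Artin-Tate pairing}

The higher Brauer group is the Lichtenbaum cohomology group $\Br^d(X)=H^{2d+1}_L(X;\Z(d))$. We need only the following description of the pairing, from \cite[\S\S 2--3]{Jahn15}. The group $\Br^d(X)_{\nd}[\ell^\infty]$ is the torsion subgroup of $H^{2d+1}(X;\Z_\ell(d))$, which is the image of the boundary map
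\[
\delta\colon H^{2d}(X;\Q_\ell/\Z_\ell(d))\to H^{2d+1}(X;\Z_\ell(d)).
\]
The pairing is
\[
\langle\delta y,\delta y'\rangle_{\AT}=\int y\smile\delta y',
\]
where $\int\colon H^{4d+1}(X;\Q_\ell/\Z_\ell(2d))\to H^1(k;\Q_\ell/\Z_\ell)=\Q_\ell/\Z_\ell$ is the trace.

\subsection{Finite coefficients}

\begin{lemma}\label{lem: lift}
Let $Z$ be a projective $k$-scheme of dimension at most $e$. Then every class in $H^{2e}(Z;\Z/\ell^n(e))$ lifts to $H^{2e}(Z;\Z_\ell(e))$.
\end{lemma}

\begin{proof}
The obstruction is a torsion element of $H^{2e+1}(Z;\Z_\ell(e))$. Since $Z_{\overline k}$ has no cohomology above degree $2e$, the Hochschild-Serre spectral sequence identifies this group with the Frobenius coinvariants of $H^{2e}(Z_{\overline k};\Z_\ell(e))$. The latter is the permutation module on the $e$-dimensional irreducible components of $Z_{\overline k}$, so its coinvariants are torsion-free.
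\end{proof}

Let $m$ be a power of $\ell$. Write $\frac1m$ for the map on cohomology induced by the inclusion $\Z/m\to\Q_\ell/\Z_\ell$, $1\mapsto 1/m$. Write $\beta$ for the boundary map of $0\to\Z/m\to\Z/m^2\to\Z/m\to0$ and of its Tate twists. Every $\xi\in\Br^d(X)_{\nd}[\ell^\infty]$ equals $\delta(\frac1m x)$ for some $m$ and some $x\in H^{2d}(X;\Z/m(d))$. By naturality of boundary maps, $\xi$ is then the boundary of $x$ for the sequence $0\to\Z_\ell(d)\to\Z_\ell(d)\to\Z/m(d)\to0$, and its reduction modulo $m$ is $\beta x$. Hence
\begin{equation}\label{eq: finite level}
\langle\xi,\xi\rangle_{\AT}=\int\tfrac1m(x\smile\beta x).
\end{equation}

Since $\beta$ is a derivation, Lemma \ref{lem: lift} for $Z=X$ gives $2\,x\smile\beta x=\beta(x\smile x)=0$. This proves Theorem \ref{thm: main} for odd $\ell$. \emph{From now on $\ell=2$, so $p$ is odd, and we fix $m$ and $x$.}

\section{Symmetric cycles}\label{sec: cycles}

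The symmetric cycles on $X\times X$, of all dimensions, form an abelian group. Call a subvariety $W\subset X\times X$ \emph{stable} if $\sigma W=W$, and call $f\in k(W)^\times$ \emph{odd} if $\sigma^*f=-f$. The divisor of an odd function is symmetric, since $\dv(-f)=\dv(f)$. It is zero if $\dim W=0$. For a subvariety $Z\subset X$ we write $\Delta_Z$ for its diagonal, which is stable, and $Z\times Z$ for both the scheme and its cycle.

\begin{prop}\label{prop: cycles}
Let $I$ be a homomorphism from the group of symmetric cycles to an abelian group. Suppose that
\begin{enumerate}[\upshape(i)]
\item $I(\Gamma+\sigma\Gamma)=0$ for every subvariety $\Gamma\subset X\times X$;
\item $I(W)=I(\dv f)$ for every stable subvariety $W$ and every odd $f\in k(W)^\times$;
\item $I(Z\times Z)=0$ for every subvariety $Z\subset X$.
\end{enumerate}
Then $I=0$.
\end{prop}

\begin{proof}
The components of a symmetric cycle that are not stable occur in pairs $\Gamma,\sigma\Gamma$ with equal multiplicities. By (i), therefore, $I$ kills a symmetric cycle if it kills its stable components. We first show:
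\begin{quote}
$(*)$ \emph{If $W$ is stable and $I$ kills every subvariety of $W\cap\Delta$, then $I(W)=0$.}
\end{quote}
We use induction on $\dim W$. There is nothing to prove if $W\subset\Delta$. Otherwise the two projections differ on the generic point of $W$, so $\sigma^*g\neq g$ for some $g\in k(W)$. Then $f=g-\sigma^*g$ is odd. The stable components of $\dv f$ have smaller dimension and satisfy the hypothesis of $(*)$. Hence $I(W)=I(\dv f)=0$.

By $(*)$ it remains to show that $I(\Delta_Z)=0$ for every subvariety $Z\subset X$. We use induction on $e=\dim Z$. Let $\eta$ be the generic point of $\Delta_Z$. A subvariety of $Z\times Z$ not containing $\eta$ meets $\Delta$ in dimension less than $e$. So $(*)$ and the induction hypothesis give:
\begin{quote}
$(**)$ \emph{$I$ kills every symmetric cycle on $Z\times Z$ whose support does not contain $\eta$.}
\end{quote}

Since $k$ is perfect, $Z$ is generically smooth. Thus the local ring $R$ of $Z\times Z$ at $\eta$ is regular of dimension $e$, and its cotangent space is $\Omega_{k(Z)/k}$. Choose $g_1,\dots,g_e\in k(Z)$ whose differentials form a basis of this space. The elements
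\[
f_i=\pr_1^*g_i-\pr_2^*g_i
\]
form a regular system of parameters of $R$, and $\sigma^*f_i=-f_i$. The ideals $(f_1,\dots,f_i)$ are therefore prime and $\sigma$-stable. They define stable subvarieties
\[
W_0\supset W_1\supset\dots\supset W_e=\Delta_Z
\]
of $Z\times Z$, and $f_i$ restricts to an odd function on $W_{i-1}$. By construction, $\eta$ lies in the support of none of the symmetric cycles
\[
Z\times Z-W_0,\qquad \dv(f_i|_{W_{i-1}})-W_i\quad(1\le i\le e).
\]
Now (iii), (ii) and $(**)$ give
\[
0=I(Z\times Z)=I(W_0)=I(W_1)=\dots=I(W_e)=I(\Delta_Z).\qedhere
\]
\end{proof}

\section{An equivariant class}\label{sec: class}

\subsection{The Borel construction}

Let $S=\mathbf{A}^{2d+2}\setminus\{0\}$, with $\sigma$ acting by $-1$. This action is free because $p$ is odd. Put
\[
B=S/\sigma,\qquad Y=(X\times X\times S)/\sigma.
\]
Both are smooth and quasi-projective over $k$. The projection $\pi\colon Y\to B$ is smooth and projective of relative dimension $4d$. We write $\rho$ for the \'etale double cover $S\to B$ and for its base change $X\times X\times S\to Y$. Let $\phi\colon B\to\PP^{2d+1}$ be the natural map, and let $h$ denote the class of a hyperplane in $\PP^{2d+1}$ or any of its pullbacks.

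Put $A=\Q_2/\Z_2$, and let $A^-\subset\rho_*A$ be the subsheaf of sections $s$ with $\sigma s=-s$, on $B$ or on $Y$. This is $A$ twisted by the sign character of the double cover. We have $\rho^*A^-=A$, and there is an exact sequence
\begin{equation}\label{eq: transfer}
0\to A\to\rho_*A\xrightarrow{1-\sigma}A^-\to0,
\end{equation}
in which $1-\sigma$ is the trace map $\rho_*\rho^*A^-\to A^-$. Our invariant will take values in the groups
\[
M_j=H^{2j+1}(B;A^-(j)),\qquad j\in\Z,
\]
which vanish for $j<0$.

\begin{lemma}\label{lem: base}
We have $M_j\cong\Z/2$ for $0\le j\le 2d+1$, and cup product with $h$ is an injection $M_j\to M_{j+1}$ for all $j\le 2d$.
\end{lemma}

\begin{proof}
Over a standard affine open $U\subset\PP^{2d+1}$, the map $\rho\colon S\to B$ is the map $U\times\G_m\to U\times\G_m$ that squares the second coordinate. Hence the direct images of $A$ from $B$ and from $S$ to $\PP^{2d+1}$ are $A$ in degree $0$, $A(-1)$ in degree $1$, and zero in higher degrees. The map $\rho^*$ is the identity in degree $0$ and multiplication by $2$ in degree $1$. Applying $R\phi_*$ to \eqref{eq: transfer} gives an exact sequence
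\[
0\to\phi_*A^-\to A(-1)\xrightarrow{2}A(-1)\to R^1\phi_*A^-\to0,
\]
and $R^i\phi_*A^-=0$ for $i\ge2$. As $A$ is divisible, $R\phi_*A^-(j)=\Z/2$ for every $j$. Therefore $M_j=H^{2j+1}(\PP^{2d+1};\Z/2)$, compatibly with cup product with $h$. For $0\le j\le 2d+1$, the projective bundle formula shows that this group is $H^1(k;\Z/2)\cdot h^j\cong\Z/2$.
\end{proof}

\subsection{Construction of the class}

Write $u\boxtimes v=\pr_1^*u\smile\pr_2^*v$, and put
\[
Q_0=\tfrac1m(x\boxtimes\beta x)\in H^{4d+1}(X\times X;A(2d)).
\]

\begin{prop}\label{prop: class}
There is a class $Q\in H^{4d+1}(Y;A^-(2d))$ such that
\begin{enumerate}[\upshape(a)]
\item $\rho^*Q$ is the pullback of $Q_0$ to $X\times X\times S$;
\item $Q$ restricts to zero on $(Z\times Z\times S)/\sigma$ for every subvariety $Z\subset X$ with $\dim Z\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda=\Z/2m^2$, and let $(\cG,\partial)$ be the Godement resolution of $\Lambda(d)$ on $X$. Its terms are flat, so $\cK=\pr_1^*\cG\otimes_\Lambda\pr_2^*\cG$ is a resolution of $\Lambda(2d)$ on $X\times X$. It is a $\sigma$-equivariant resolution, with
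\[
\partial(u\boxtimes v)=\partial u\boxtimes v+(-1)^{|u|}u\boxtimes\partial v,\qquad
\sigma(u\boxtimes v)=(-1)^{|u||v|}v\boxtimes u.
\]
Pull $\cK$ back to $X\times X\times S$, and let $\cK^-\subset\rho_*\cK$ be the subcomplex of sections $s$ with $\sigma s=-s$. Since $\rho$ is an \'etale double cover, $\rho^*\cK^-=\cK$. So $\cK^-$ is a resolution of the sign twist $\Lambda^-(2d)$ on $Y$.

Choose $a\in\Gamma(X,\cG^{2d})$ whose reduction modulo $m$ is a cocycle representing $x$. Then $\partial a=mb$ for some $b\in\Gamma(X,\cG^{2d+1})$, and $b$ modulo $m$ represents $\beta x$. Set
\[
\omega=a\boxtimes\partial a-\partial a\boxtimes a.
\]
Because $a$ has even degree,
\[
\sigma\omega=-\omega,\qquad \partial\omega=2\,\partial a\boxtimes\partial a=2m^2\,b\boxtimes b=0.
\]
Thus $\omega$ is a global cocycle of $\cK^-$. We define $Q$ as the image of its class under the inclusion $\frac1{2m^2}\colon\Lambda^-(2d)\to A^-(2d)$.

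(a) In $\cK$ we have
\[
\omega=2m\,a\boxtimes b-\partial(a\boxtimes a).
\]
The first term is the image under $2m\colon\cK/m\to\cK$ of the cocycle $a\boxtimes b$ of $\cK/m$, which represents $x\boxtimes\beta x$. The composite $\Z/m\xrightarrow{2m}\Lambda\xrightarrow{1/2m^2}A$ is $\frac1m$, so (a) follows.

(b) The restriction of $Q$ is given by the same construction on $Z$, applied to the cochain $a|_Z$. By Lemma \ref{lem: lift}, the class $x|_Z$ lifts to $H^{2d}(Z;\Lambda(d))$. Let $a_0$ be a Godement cocycle representing a lift. After changing $a_0$ by a coboundary we have $a|_Z=a_0+mc$ for some cochain $c$ of degree $2d$. Using $m^2=-m^2$ in $\Lambda$, we find on $Z\times Z$ that
\begin{align*}
\omega&=m\,(a_0\boxtimes\partial c-\partial c\boxtimes a_0)+m^2\,(c\boxtimes\partial c-\partial c\boxtimes c)\\
&=\partial\big[\,m\,(a_0\boxtimes c-c\boxtimes a_0)+m^2\,c\boxtimes c\,\big].
\end{align*}
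The involution $\sigma$ acts by $-1$ on the cochain in brackets, again because $m^2=-m^2$. So $\omega$ is a coboundary in the complex $\cK^-$ attached to $Z$.
\end{proof}

\section{The invariant of a symmetric cycle}\label{sec: invariant}

\subsection{Integrating over cycles}

If $C$ is a symmetric cycle, then $C\times S$ is fixed by $\sigma$, so it equals $\rho^*C_B$ for a unique cycle $C_B$ on $Y$. If $C$ has dimension $r$, then $C_B$ has codimension $4d-r$.

\begin{defn}
For a symmetric cycle $C$ of dimension $r$, put
\[
I(C)=\pi_*\big(Q\smile\cl(C_B)\big)\in H^{4d+1-2r}(B;A^-(2d-r))=M_{2d-r}.
\]
For an arbitrary cycle $\Gamma$ of dimension $r$ on $X\times X$, let
\[
J(\Gamma)\in H^{4d+1-2r}(k;A(2d-r))
\]
be the pushforward of $Q_0\smile\cl(\Gamma)$ to $\Spec k$.
\end{defn}

Let $\pr_S\colon X\times X\times S\to S$ be the projection. Proposition \ref{prop: class}(a) and base change give
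\begin{equation}\label{eq: J}
(\pr_S)_*\big(\rho^*Q\smile\cl(\Gamma\times S)\big)=J(\Gamma)|_S,
\end{equation}
where $|_S$ denotes pullback along $S\to\Spec k$.

By Lemma \ref{lem: base}, each $M_j$ with $j\le 2d+1$ embeds in $\Z/2$ in exactly one way, and these embeddings commute with cup product with $h$. Using them, we regard $I$ as a homomorphism from the group of all symmetric cycles to $\Z/2$.

\begin{prop}\label{prop: relations}
The homomorphism $I$ satisfies conditions {\upshape(i)}, {\upshape(ii)} and {\upshape(iii)} of Proposition \ref{prop: cycles}.
\end{prop}

\begin{proof}
(i) Let $\Gamma$ have dimension $r$. We have $(\Gamma+\sigma\Gamma)_B=\rho_*(\Gamma\times S)$. The projection formula, the equality $\pi\circ\rho=\rho\circ\pr_S$ and \eqref{eq: J} give
\[
I(\Gamma+\sigma\Gamma)=\pi_*\rho_*\big(\rho^*Q\smile\cl(\Gamma\times S)\big)=\rho_*\big(J(\Gamma)|_S\big).
\]
The last $\rho_*$ is the second arrow in the exact sequence
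\[
H^*(B;A(2d-r))\to H^*(S;A(2d-r))\to H^*(B;A^-(2d-r))
\]
induced by \eqref{eq: transfer}. The class $J(\Gamma)|_S$ is in the image of the first arrow, because $S\to\Spec k$ factors through $B$. So it maps to zero.

(ii) Let $f$ be an odd function on a stable subvariety $W$, and let $s$ be a coordinate function on $S$. The rational function $f/s$ on $W\times S$ is $\sigma$-invariant, so it descends to the subvariety $W_B=(W\times S)/\sigma$ of $Y$. Its divisor there is
\[
(\dv f)_B-H\cdot W_B,
\]
where $H$ is the pullback to $Y$ of the hyperplane $s=0$ in $\PP^{2d+1}$. Indeed, both cycles pull back under $\rho$ to $(\dv f)\times S-W\times\dv(s)$. Hence $\cl((\dv f)_B)=h\smile\cl(W_B)$, and the projection formula gives $I(\dv f)=h\smile I(W)$. In $\Z/2$ this says $I(\dv f)=I(W)$.

(iii) If $\dim Z>d$, then $I(Z\times Z)$ lies in $M_{2d-2\dim Z}=0$. If $\dim Z\le d$, then $Q$ restricts to zero on the support of $(Z\times Z)_B$ by Proposition \ref{prop: class}(b), so $Q\smile\cl((Z\times Z)_B)=0$.
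\end{proof}

\subsection{Proof of the main theorem}

Propositions \ref{prop: cycles} and \ref{prop: relations} show that $I(\Delta)=0$. By base change along $\rho$ and \eqref{eq: J}, we have
\[
J(\Delta)|_S=\rho^*I(\Delta)=0.
\]
Since $S$ has a $k$-point, $J(\Delta)=0$. Finally, by \eqref{eq: finite level},
\[
\langle\xi,\xi\rangle_{\AT}=\int\tfrac1m(x\smile\beta x)=\int Q_0|_\Delta=J(\Delta)=0.
\]
This proves Theorem \ref{thm: main}. \qed

\begin{remark}
The same argument gives $J(C)=0$ for every symmetric cycle $C$ of dimension $2d$. For example, if $\iota$ is an involution of $X$ over $k$, then its graph is symmetric, and so $\langle\xi,\iota^*\xi\rangle_{\AT}=0$ for all $\xi\in\Br^d(X)_{\nd}[2^\infty]$.
\end{remark}

\end{document}
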